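\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\title{On Profinite Groups in which Word Values have Engel Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} Let $w$ be a multilinear commutator word and $G$ a profinite group in which every $w$-value has a power that is Engel. We prove that any finitely many $w$-values generate a virtually nilpotent subgroup. In particular, if $w=\gamma_k$ and $G$ is finitely generated, then $\gamma_k(G)$ is locally virtually nilpotent, with no restriction on the powers. We show that this conclusion on the closed verbal subgroup fails without finite generation, and fails for all essentially different multilinear commutators. We also show that the main theorem does not extend to arbitrary words.
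\end{abstract}

\maketitle

\section{Introduction}
Two well-known consequences of Zelmanov's work on the Restricted Burnside Problem are that periodic profinite groups are locally finite \cite{wil,ze} and that Engel profinite groups are locally nilpotent \cite{wize}. Put $[y,{}_0x]=y$ and $[y,{}_{i+1}x]=[[y,{}_ix],x]$. An element $x$ of a group $G$ is Engel if for each $y\in G$ there is $n$ with $[y,{}_nx]=1$, and $n$-Engel if one $n$ serves for all $y$. Let us call $x$ \emph{power-Engel} if $x^q$ is Engel for some $q\geq1$.

Bastos and Shumyatsky \cite{bs} united the two results by proving that a profinite group whose elements are all power-Engel is locally virtually nilpotent. They also proved that $\gamma_k(G)$ is locally virtually nilpotent whenever $G$ is a finitely generated profinite group in which, for a fixed prime $p$, every $\gamma_k$-value has an Engel $p$-power. They asked whether arbitrary powers can be allowed, and whether finite generation is needed. We answer both questions, and we do so for all multilinear commutator words.

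These words are obtained by nesting commutators in pairwise distinct variables; the number of variables is the weight. Examples are $\gamma_k=[x_1,\dots,x_k]$ and the derived words $\delta_0=x_1$, $\delta_k=[\delta_{k-1},\delta_{k-1}]$, where the two entries have disjoint variables. For a word $w$ and a profinite group $G$ we write $G_w$ for the set of $w$-values, $\langle G_w\rangle$ for the abstract subgroup that they generate, and $w(G)$ for its closure.

\begin{theorem}\label{main} Let $w$ be a multilinear commutator word and $G$ a profinite group in which every $w$-value is power-Engel. Then $\langle G_w\rangle$ is locally virtually nilpotent. If every $w$-value has finite order, then $\langle G_w\rangle$ is locally finite.
\end{theorem}

\begin{corollary}\label{gamma} Let $G$ be a finitely generated profinite group. If every $\gamma_k$-value is power-Engel, then $\gamma_k(G)$ is locally virtually nilpotent. If every $\gamma_k$-value has finite order, then $\gamma_k(G)$ is locally finite.
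\end{corollary}

\begin{corollary}\label{rbp} Let $w$ be a multilinear commutator word and $n$ a positive integer. In a residually finite group satisfying the law $w^n=1$, the subgroup generated by the $w$-values is locally finite.
\end{corollary}

The second part of Corollary \ref{gamma} is a conjecture recorded in \cite{bs} (see also \cite{shu01}). Corollary \ref{rbp} is the multilinear case of Problem 15.104 in \cite{kour}; Shumyatsky proved it for prime powers $n$ \cite{shu99,shu00}. Other results in this direction restrict products of values as well as single values. Thus Khukhro and Shumyatsky \cite{ks1} assume that all pronilpotent subgroups generated by $w$-values are periodic, and Bastos \cite{ba} imposes a bounded power-Engel condition on products of $896$ values in a residually finite group.

The next theorem shows that the above results cannot be extended in the obvious ways.

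\begin{theorem}\label{sharp} {\rm (a)} Let $p$ be a prime and $w$ a multilinear commutator word of weight at least $2$. There exist $n$ and a pro-$p$ group $G$ in which all $w$-values are $n$-Engel, but $w(G)$ is not locally virtually nilpotent. If $w$ has a subcommutator $[u,v]$ with both $u$ and $v$ of weight at least $2$, then $G$ can be chosen finitely generated.

{\rm (b)} There exist a word $w$ in two variables and a finitely generated profinite group $G$ satisfying the law $w^{120}=1$ such that $\langle G_w\rangle$ is not locally virtually nilpotent.
\end{theorem}

A multilinear commutator of weight $k$ with no subcommutator as in (a) has the same values as $\gamma_k$, because $[g,a]=[a^g,g^{-1}]$. So Corollary \ref{gamma} and Theorem \ref{sharp}(a) decide, for every multilinear commutator, whether the power-Engel statement holds for the closed verbal subgroup. Part (b) shows that, for arbitrary words, Problem 15.104 has a negative answer and the profinite conjecture in \cite[Introduction]{ks1} is false. One question that we leave open is whether the closed subgroup $w(G)$ is always locally finite when $w$ is multilinear and all $w$-values have finite order.

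The main new tool is an analogue of Wilson's reduction theorem \cite{wil}. A group $G$ satisfies the \emph{coset identity} $u=1$ modulo a normal subgroup $N$ if $u$ is a nontrivial word and there are $g_1,\dots,g_d\in G$ with $u(g_1N,\dots,g_dN)=\{1\}$. A finite group is called semisimple if it is a direct product of nonabelian simple groups.

\begin{theorem}\label{length} If a finite group satisfies a coset identity $u=1$ modulo a normal subgroup of index at most $m$, then it has a normal series with nilpotent or semisimple factors whose length is bounded in terms of $u$ and $m$.
\end{theorem}

For laws, bounds on the nonsoluble length and the Fitting height are due to Fumagalli, Leinen and Puglisi \cite{flp1,flp2}. However, the hypothesis of Theorem \ref{main} supplies only a coset identity. Our proofs use the classification of finite simple groups through Schreier's conjecture and Jones's theorem.

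\section{Preliminary results}
The symbol $\langle X\rangle$ always denotes an abstract subgroup. We use Baer's theorem that, in a group with the maximal condition, the Engel elements lie in the Fitting subgroup \cite[12.3.7]{Rob}. The first assertion below is essentially \cite[Lemma 2.4]{bstt}.

\begin{lemma}\label{up} Let $D$ be generated by finitely many power-Engel elements. Then $D'$ is finitely generated. If $D'$ is virtually nilpotent, then so is $D$.
\end{lemma}
\begin{proof} If $a^q$ is Engel and $y\in D$, then $\langle[y,{}_ia^q];\ i\geq0\rangle$ is finitely generated and normalized by $a^q$. Hence $\langle y\rangle^{\langle a\rangle}$ is finitely generated. Let $a_1,\dots,a_m$ be the given generators and put $D_i=D'\langle a_1,\dots,a_i\rangle$. Suppose that $D_i$ is finitely generated. If $D_i/D_{i-1}$ is finite, then $D_{i-1}$ is finitely generated. Otherwise write $D_i=\langle a_i,y_1,\dots,y_r\rangle$ with $y_j\in D_{i-1}$. Then $D_{i-1}=\langle y_1,\dots,y_r\rangle^{\langle a_i\rangle}$ is again finitely generated. Descending from $D_m=D$ we reach $D_0=D'$.

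If $D'$ is virtually nilpotent, then $D$ satisfies the maximal condition. Its Fitting subgroup $F$ is nilpotent and contains a subgroup of finite index in $D'$ and a power of each $a_i$. So $D'F/F$ and $D/D'F$ are finite.
\end{proof}

Fix $k\geq1$. We call a normal subset $X$ of a group $G$ \emph{admissible} if
\begin{itemize}
\item $X$ contains all $\delta_k$-values of $G$ and consists of power-Engel elements;
\item $[x_1,x_2]\in X$ and $[g,x_1,\dots,x_k]\in X$ whenever $g\in G$ and all $x_i\in X$.
\end{itemize}
Admissibility is preserved on intersecting with a subgroup and on passing to a quotient. A $\delta_k$-value is a $\delta_j$-value for every $j\leq k$. It follows that if all $\delta_k$-values of $G$ are power-Engel, then they form an admissible set.

\begin{lemma}\label{adm} Let $D$ be generated by finitely many elements of an admissible set $X\subseteq D$.

{\rm (a)} Every $D^{(j)}$ is generated by finitely many elements of $X$. If all elements of $X$ have finite order, then $D/D^{(j)}$ is finite.

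{\rm (b)} If some $D^{(j)}$ is virtually nilpotent, then so is $D$.

{\rm (c)} If $N$ is a normal subgroup of finite index, then $M=[N,{}_kD]$ has finite index in $\gamma_{k+1}(D)$ and is generated by finitely many elements of $X$.
\end{lemma}
\begin{proof} As $X$ is normal, $D'$ is generated by the commutators of pairs of elements of $X$, and these lie in $X$. So (a) and (b) follow from Lemma \ref{up} by induction. Similarly, $M$ is generated by the elements $[g,x_1,\dots,x_k]\in X$, where $g\in N$ and $x_i\in X$. The $k$-th centre of $D/M$ contains $N/M$ and so has finite index. Therefore $\gamma_{k+1}(D)/M$ is finite \cite[14.5.1]{Rob}. By (a), $D^{(k)}$ is finitely generated and $D/D^{(k)}$ is polycyclic. Since $D^{(k)}\leq\gamma_{k+1}(D)$, both $\gamma_{k+1}(D)$ and $M$ are finitely generated.
\end{proof}

\begin{lemma}\label{baire} A profinite group $H$ with an admissible subset satisfies, for some $n$ and $q$, the coset identity $[y,{}_n\delta_k^q]=1$ modulo an open normal subgroup.
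\end{lemma}
\begin{proof} The solution sets of these countably many equations are closed and cover $H^{1+2^k}$. By Baire's theorem one of them has an interior point.
\end{proof}

We will also need the following results.

\begin{theorem}[{\cite[Theorem A]{bstt}}]\label{BSTT} Let $v$ be a multilinear commutator word and $G$ a residually finite group in which all $v^q$-values are $n$-Engel. Then they generate a locally nilpotent subgroup.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{fm}}]\label{FM} Let $w$ be a multilinear commutator word and $G$ a soluble group. Then $\langle G_w\rangle$ has a finite series of normal subgroups of $G$ whose factors are abelian and generated by images of $w$-values.
\end{theorem}

\begin{theorem}[\cite{NS}; see {\cite[Theorem 2.9]{bs}}]\label{NS} If $G$ is a finitely generated profinite group, then $\gamma_k(G)=\langle G_{\gamma_k}\rangle$.
\end{theorem}

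\begin{theorem}[\cite{jones}]\label{Jones} Only finitely many nonabelian finite simple groups satisfy a given nontrivial law.
\end{theorem}

\section{Associated Lie algebras}
The argument of this section is that of \cite{wize,bs}. Let $P$ be a finitely generated pro-$p$ group with dimension subgroups $P=\Delta_1\geq\Delta_2\geq\cdots$ in characteristic $p$. Denote by $L_p(P)$ the Lie subalgebra of $\bigoplus\Delta_i/\Delta_{i+1}$ generated by $\Delta_1/\Delta_2$. For $x\in\Delta_i\setminus\Delta_{i+1}$ put $\tilde x=x\Delta_{i+1}$. The following facts are collected in \cite[Section 3]{bs}.
\begin{enumerate}
\item If $P$ satisfies a coset identity modulo an open subgroup, then $L_p(P)$ satisfies a polynomial identity \cite{wize}.
\item If $x$ is power-Engel, then $\tilde x$ is ad-nilpotent \cite[Lemma 3.5]{bs}.
\item A finitely generated Lie algebra with a polynomial identity is nilpotent if all commutators in the generators, including the generators themselves, are ad-nilpotent \cite{ze17}.
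\item If $L_p(P)$ is nilpotent, then $P$ is $p$-adic analytic \cite{laz}.
\end{enumerate}

\begin{proposition}\label{prop} A pro-$p$ group $P$ topologically generated by finitely many elements of an admissible set $X$ is soluble.
\end{proposition}
\begin{proof} The images of the generators in $\Delta_1/\Delta_2$ generate $L_p(P)$. A nonzero Lie commutator in them has the form $\tilde x$, where $x\in X$ is the corresponding group commutator. By Lemma \ref{baire} and facts (1)--(4), $P$ is $p$-adic analytic, and hence linear over $\mathbb Q_p$. It has no nonabelian free subgroup, since a nontrivial $\delta_k$-value in such a subgroup would not be power-Engel. By the Tits alternative \cite{tits}, $P$ is virtually soluble. Being pro-$p$, it is soluble.
\end{proof}

\section{Coset identities in finite groups}
In this section groups are finite, and modules are finite-dimensional right modules. For a soluble group $N$ put $N_0=N$ and $N_{i+1}=\gamma_\infty(N_i)$. Thus the Fitting height of $N$ is the least $i$ with $N_i=1$.

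\begin{lemma}\label{support} There is a function $\varphi$ with the following property. If $Y\leq GL(U)$ is generated by elements $t$ with $\dim[U,t]\leq s$, then every soluble normal subgroup $N$ of $Y$ has Fitting height at most $\varphi(s)$.
\end{lemma}
\begin{proof} We may take the field algebraically closed. The hypothesis passes to the composition factors of $U$, and the kernel of the action on all of them is nilpotent. So it suffices to bound the derived length of $N$ when $U$ is irreducible. By Zassenhaus's theorem \cite[15.1.3]{Rob}, this is done once we know that $N$ is abelian or that $U$ is a direct sum of $N$-submodules of dimension at most $4s$.

Suppose that $U=U_1\oplus\dots\oplus U_r$, where $r\geq2$ and $Y$ permutes the summands primitively. Some generator $t$ moves $a\geq2$ summands, and $s\geq\dim[U,t]\geq\frac a2\dim U_1$. If $N$ fixes every summand, we are done. Otherwise the primitive permutation group has a regular abelian normal subgroup. Then $a\geq r/2$ and $\dim U\leq4s$.

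Now let $U$ be primitive, so that abelian normal subgroups of $Y$ consist of scalars. Let $F$ be the Fitting subgroup of $N$. If $F$ is abelian, then $N=C_N(F)=F$. Otherwise $F$ has class $2$, since for class $c\geq3$ the subgroup $\gamma_{c-1}(F)$ would be abelian and noncentral. Choose a generator $t$ and $b\in F$ with $[b,t]\neq1$. Either $[b,t]$ or some $[b,t,b']$ with $b'\in F$ is a nontrivial element of $Z(F)$, and so a scalar. It is a product of at most four conjugates of $t^{\pm1}$, whence $\dim U\leq4s$.
\end{proof}

The next lemma adapts Artin's proof of the independence of characters. Let $V$ be a module for a group $H$ over an algebraically closed field $\mathbb F$. Let $Q$ be a normal $r$-subgroup of $H$, where $r\neq\operatorname{char}\mathbb F$ is a prime, such that $Q/Z$ is elementary abelian for $Z=Z(Q)$. Then $V$ is the direct sum of the weight spaces $V_\nu$ of $Z$. For a weight $\nu$ put
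$$W_\nu=Q/\{b\in Q;\ \nu([b,Q])=1\}.$$
This is an $\mathbb F_r$-space, possibly zero, with the nondegenerate form $\nu([b,b'])$. The stabilizer $H_\nu$ of $\nu$ acts on it.

\begin{lemma}\label{artin} Let $f=\sum_{i=1}^mc_it_i$, where $c_i\in\mathbb F$, $t_i\in H$, $c_1=1$ and $t_1=1$. Suppose that for each $i\geq2$ either $t_i\notin H_\nu$ or $\dim[W_\nu,t_i]>m^3+m$. If $v\in V$ has a nonzero component in $V_\nu$, then $vaf\neq0$ for at least $4^{-m}|Q|$ elements $a\in Q$.
\end{lemma}
\begin{proof} We choose $b_2,\dots,b_m\in Q$ in turn and write $z_i=b_i^{t_i}b_i^{-1}$. We require that
\begin{equation}\label{commute}
\nu([b_i^{t_j},b_l^{t_{j'}}])=1\quad\text{for all }l<i\text{ and all }j,j'.
\end{equation}
If $t_i\notin H_\nu$, take $b_i\in Z$ with $\nu(z_i)\neq1$. Let $t_i\in H_\nu$. The solutions $b_i$ of \eqref{commute} form a subgroup of index at most $r^{m^3}$, whose image in $W_\nu$ is mapped by $t_i-1$ onto a subspace of dimension greater than $m$. So we can choose $b_i$ with $z_i$ outside the span of $z_2,\dots,z_{i-1}$ in $W_\nu$.

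Let $e\in\mathbb FZ$ be the idempotent belonging to $\nu$. Put $f_1=fe$ and $f_i=b_if_{i-1}-f_{i-1}b_i^{t_i}$. Using \eqref{commute} and $bt=tb^t$, we obtain
$$f_m=\sum_{j=1}^mc_jt_j\,e\prod_{i=2}^m(b_i^{t_j}-b_i^{t_i})=e\prod_{i=2}^m(1-z_i)\cdot b_2\cdots b_m,$$
because every term with $j\geq2$ has a zero factor.

The $z_i$ commute on $V_\nu$ and are diagonalizable there. Suppose that $ve$ has a nonzero component in the common eigenspace with eigenvalues $\zeta_i$. Then $vea$ has a nonzero component in the one with eigenvalues $\zeta_i\nu([a,z_i])$. For $t_i\notin H_\nu$ this eigenvalue is $\nu(z_i)\neq1$. The remaining $z_i$ are linearly independent in $W_\nu$. So, for random $a\in Q$, the corresponding values $\nu([a,z_i])$ are independent uniformly distributed $r$-th roots of unity. Hence $vaf_m\neq0$ with probability at least $(1-1/r)^m\geq2^{-m}$.

On the other hand, $f_m$ is a sum of $2^{m-1}$ terms $\pm yfey'$ with $y,y'\in Q$. If $vaf_m\neq0$, then $vayf\neq0$ for one of these $y$. The lemma follows.
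\end{proof}

In the next proof we control the initial segments of a word and then perturb a variable inside a normal subgroup. This idea is used for laws in \cite{flp1}.

\begin{proposition}\label{prob} For every nontrivial word $u=u(x_1,\dots,x_d)$ and every $\varepsilon>0$ there is $h=h(u,\varepsilon)$ with the following property. Let $N$ be a soluble normal subgroup of a finite group $G$, and $S$ a subgroup of $G$ not containing $N_h$. Then for uniformly random $g\in G^d$ the probability $P(S)$ that $u(g)\in S$ is less than $\varepsilon$.
\end{proposition}
\begin{proof} We use induction on the length of $u$. The distribution of $u(g)$ is invariant under conjugation in $G$. So it does not change if $u$ is replaced by a conjugate word, or if variables are permuted or inverted. We may therefore assume that $u$ is cyclically reduced and begins with $x_1$.

Let $x_1^{c_1},\dots,x_1^{c_m}$, with $c_i=\pm1$, be the occurrences of $x_1$ in $u$. Let $t_i$ be the initial segment of $u$ that ends just before the $i$-th occurrence if $c_i=1$, and just after it if $c_i=-1$. Then $c_1=1$, $t_1=1$, and $t_2,\dots,t_m$ are nontrivial words shorter than $u$. We have
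\begin{equation}\label{fox}
u(yg_1,g_2,\dots,g_d)=\prod_{i=1}^mt_i(g)y^{c_i}t_i(g)^{-1}\cdot u(g).
\end{equation}
Put $f(g)=\sum c_it_i(g)$; this is the Fox derivative of $u$. Set $s=m^3+m$, $\eta=\varepsilon/(4m)$ and $\theta=4^{-m}/2$. Choose $h_0\geq0$ with $h_0\geq h(t_i,\eta)$ for all $i\geq2$, and put $j_0=h_0+\varphi(s)+2$.

We will use the following remark. Let $j\geq1$, let $p$ be a prime and $K=N_j/N_j'N_j^p$. The nilpotent group $E=N_{j-1}/N_j$ acts on $K$ with $[K,E]=K$. The direct summand $C=C_K(O_{p'}(E))$ thus satisfies $C=[C,O_p(E)]$, so $C=1$. By coprime action we conclude:
\begin{itemize}
\item[$(*)$] $N_{j-1}$ acts nontrivially on every nonzero $N_{j-1}$-invariant section of $K$ or of its dual, also after extending scalars.
\end{itemize}
Call $j\geq0$ \emph{active for $S$} if $SN_j\neq SN_{j+1}$.

\smallskip
\emph{Step 1. If $j\geq j_0$ is active for a subgroup $S$, then}
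\begin{equation}\label{drop}
P(SN_{j+1})-m\eta\leq(1-\theta)\bigl(P(SN_{j-1})-m\eta\bigr).
\end{equation}

Since $N_j/N_{j+1}$ is nilpotent, for some prime $p$ there is a nonzero homomorphism $\lambda\colon N_j\to\mathbb F_p$ vanishing on $S\cap N_j$. Let $\mathbb F$ be the algebraic closure of $\mathbb F_p$, and let $G$ act on $\operatorname{Hom}(N_j,\mathbb F)$ by $(\mu t)(y)=\mu(tyt^{-1})$. Take an irreducible quotient $V$ of the $\mathbb FG$-module generated by $\lambda$, and let $v\neq0$ be the image of $\lambda$. Let $H$ and $\bar N$ be the images of $G$ and $N$ in $GL(V)$.

We have $\bar N_j=1$, and $\bar N_{j-1}\neq1$ by $(*)$. So $\bar N_{j-1}$ is nilpotent and has a nontrivial Sylow $r$-subgroup $R$. Here $r\neq p$, as $O_p(H)=1$. Since $R=[R,\bar N_{j-2}]$, some $r'$-element of $\bar N_{j-2}$ acts nontrivially on $R$. By Thompson's theorem \cite[5.3.11]{go}, it acts nontrivially on a characteristic subgroup $Q$ of $R$ for which $Q/Z$ is elementary abelian, where $Z=Z(Q)$. Choose a weight $\nu$ such that $v$ has a nonzero component in $V_\nu$. Let $M$ be the normal subgroup of $H_\nu$ generated by all $t\in H_\nu$ with $\dim[W_\nu,t]\leq s$.

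We claim that $\bar N_{h_0}\not\leq M$. Otherwise, by Lemma \ref{support} and the choice of $j_0$, the subgroup $\bar N_{j-2}$ fixes $\nu$ and acts trivially on $W_\nu$. It is normal in $H$, so the same holds for all conjugates of $\nu$, that is, for all weights of $Z$ on $V$. As $V$ is faithful, $\bar N_{j-2}$ centralizes $Z$ and $Q/Z$. Then its $r'$-elements centralize $Q$, a contradiction.

By the claim and the induction hypothesis, with probability at least $P(SN_{j-1})-m\eta$ we have both $u(g)\in SN_{j-1}$ and $t_i(g)\notin M$ (on $V$) for all $i\geq2$. This event is invariant under $g\mapsto aga^{-1}$, where $a$ lies in the preimage of $Q$ in $N_{j-1}$. Such a substitution replaces $f(g)$ by $af(g)a^{-1}$. So Lemma \ref{artin} shows that the event
$$\mathcal C\colon\quad u(g)\in SN_{j-1}\ \text{ and }\ \lambda f(g)\neq0$$
has probability at least $4^{-m}(P(SN_{j-1})-m\eta)$.

The event $\mathcal C$ is invariant under $g_1\mapsto yg_1$ with $y\in N_j$. Fix $g\in\mathcal C$ and consider those $y\in N_j$ for which $u(yg_1,g_2,\dots,g_d)\in SN_{j+1}$. Since $\lambda$ vanishes on $SN_{j+1}\cap N_j$, formula \eqref{fox} shows that the nonzero homomorphism $\lambda f(g)$ is constant on them. They therefore make up at most half of $N_j$. Hence $P(SN_{j-1})-P(SN_{j+1})$ is at least half the probability of $\mathcal C$, which gives \eqref{drop}.

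\smallskip
\emph{Step 2. There is $L=L(u,\varepsilon)$ such that $P(S)<\varepsilon/2$ whenever at least $L$ indices are active for $S$.}

Choose $l$ with $(1-\theta)^l<\varepsilon/4$ and put $L=j_0+2l$. There are $l$ active indices $j\geq j_0$, no two of them consecutive. The sequence $P(SN_j)$ is nonincreasing and bounded below by $P(S)$. So \eqref{drop} gives $P(S)\leq m\eta+(1-\theta)^l<\varepsilon/2$.

\smallskip
\emph{Step 3. The general case.}

Choose $s'$ with $2^{-s'}\leq\varepsilon/2$, and put $T=L+\varphi(s')$ and $h=LT$. Let $N_h\not\leq S$. Then some index at least $h$ is active. By Step 2 we may assume that fewer than $L$ indices are active. So there is an active $j\geq T$ such that $j-T,\dots,j-1$ are all inactive. In other words, $B=SN_j$ contains $N_{j-T}$.

Choose $p$ such that $U=N_j/(S\cap N_j)N_j'N_j^p$ is nontrivial, and put $S_1=SN_j'N_j^p$. Then $U$ is an $\mathbb F_pB$-module that acts regularly on the cosets of $S_1$ in $B$. An element $t\in B$ fixes either none or exactly $|C_U(t)|$ of these cosets. Let $M$ now be the normal subgroup of $B$ generated by all $t$ with $\dim[U,t]\leq s'$. Averaging over conjugation by $B$, we obtain
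$$P(S)\leq P(S_1)\leq2^{-s'}+P(M).$$

It remains to see that the $L$ indices $i$ with $j-T\leq i<j-\varphi(s')$ are active for $M$, since then $P(M)<\varepsilon/2$ by Step 2. If such an $i$ is inactive, the soluble image of $N_i$ in $B/M$ equals its own nilpotent residual. So $N_i\leq M$. By Lemma \ref{support}, $N_{j-1}\leq N_{i+\varphi(s')}$ acts trivially on $U$, contrary to $(*)$.
\end{proof}

Write $R(N)$ for the soluble radical of a group $N$. The nonsoluble length $\ell(N)$ is $0$ if $N$ is soluble. Otherwise it is $1+\ell(N/K)$, where $K/R(N)$ is the socle of $N/R(N)$. Khukhro and Shumyatsky \cite{ks2} bounded it in terms of the soluble subgroups of $N$. We need a relative form of such a bound.

\begin{lemma}\label{frat} Let $N$ be normal in $G$, with $\ell=\ell(N)\geq1$. Then there is a subgroup $L$ such that $LN=G$, the group $A=L\cap N$ is soluble, and $A_{\ell-1}\not\leq R(N)$.
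\end{lemma}
\begin{proof} We may assume that $R(N)=1$. Let $K$ be the socle of $N$. If $\ell=1$, put $L^*=G$ and let $r$ be any prime dividing $|K|$.

If $\ell>1$, induction gives $L^*\geq K$ such that $L^*N=G$, the group $B=(L^*\cap N)/K$ is soluble, and $B_{\ell-2}$ contains a $p$-element $\bar x\notin R(N/K)$ for some prime $p$. By Schreier's conjecture, the kernel of the action of $N$ on the simple factors of $K$ is soluble modulo $K$. So $\bar x$ moves some factor. Let $r\neq p$ be a prime dividing the order of that factor.

In both cases take a Sylow $r$-subgroup $P$ of $K$. By the Frattini argument there is a subgroup $L$ with $P\leq L\leq N_{L^*}(P)$ and $LK=L^*$; choose it minimal. Then $(L\cap K)/P\leq\Phi(L/P)$. So $A=L\cap N$ is soluble, and $LN=G$. If $\ell=1$, then $A_0\geq P\neq1$. If $\ell>1$, then $A_{\ell-2}$ contains a $p$-element $x$ mapping to $\bar x$, and $1\neq[P,x]=[P,x,x]\leq A_{\ell-1}$.
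\end{proof}

\begin{proof}[Proof of Theorem \ref{length}] Let $G$ satisfy the coset identity $u=1$ modulo $N$, where $|G:N|\leq m$, and put $h=h(u,m^{-d})$. In every quotient of $G$, and in every subgroup $L$ with $LN=G$, the word $u$ vanishes with probability at least $m^{-d}$. By Proposition \ref{prob} with $S=1$, soluble normal subgroups of these groups have Fitting height at most $h$. Lemma \ref{frat} now gives $\ell(N)\leq h$. So $N$ has a characteristic series with at most $h$ semisimple and $h+1$ soluble factors, and each of the latter has Fitting height at most $h$. Refine this series and append a chief series of $G/N$.
\end{proof}

\section{Proofs of the main results}
In the next three propositions $H$ is a profinite group, $X$ is an admissible subset of $H$, and $D$ is the abstract subgroup generated by finitely many elements of $X$. In the proofs we may, and do, assume that $D$ is dense in $H$.

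\begin{proposition}\label{pronil} If $H$ is pronilpotent, then $D$ is soluble and virtually nilpotent.
\end{proposition}
\begin{proof} By Lemma \ref{baire}, $H$ satisfies a coset identity $[y,{}_n\delta_k^q]=1$ modulo an open normal subgroup $N$. Let $\pi$ be the finite set of primes dividing $q|H:N|$, and write $H=H_\pi\times H_{\pi'}$. Proposition \ref{prop} shows that $H_\pi$ is soluble.

Since $H_{\pi'}\leq N$, the group $H_{\pi'}$ satisfies the law $[y,{}_n\delta_k^q]=1$. Let $E$ be the projection of $D$ to $H_{\pi'}$. By Lemma \ref{adm}(a), $E^{(k)}$ is finitely generated, so it is generated by finitely many $\delta_k$-values $y_1,\dots,y_r$. By Theorem \ref{BSTT}, $\langle y_1^q,\dots,y_r^q\rangle$ is nilpotent. Its closure is nilpotent too, and contains each $y_i$ because $q$ is a $\pi$-number. Thus $E$ is soluble, and so is $D$. Now apply Lemma \ref{adm}(b).
\end{proof}

\begin{proposition}\label{torsion} If all elements of $X$ have finite order, then $D$ is finite.
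\end{proposition}
\begin{proof} For an open normal subgroup $B$ of $H$, let $B^*$ be the intersection of all open normal subgroups $C$ of $B$ such that $B/C$ is nilpotent or nonabelian simple. We claim that $B^*$ is open.

By Lemma \ref{adm}, the subgroup $M=[D\cap B,{}_kD]$ of $B$ has finite index in $D$ and is generated by finitely many elements of $X$. Its image in the largest pronilpotent quotient of $B$ is soluble by Proposition \ref{pronil}, and hence finite by Lemma \ref{adm}(a). As $D\cap B$ is dense in $B$, that quotient is finite.

Next, $B$ satisfies a coset identity $u=1$ modulo an open normal subgroup $N$. If $B/C$ is nonabelian simple, then either $N\leq C$, or $NC=B$ and $B/C$ satisfies the law $u=1$. By Theorem \ref{Jones}, the indices $|B:C|$ are bounded. Since $B$ is finitely generated, there are only finitely many such $C$. This proves the claim.

Put $B_0=H$ and $B_{i+1}=B_i^*$. These are open normal subgroups of $H$. By Lemma \ref{baire} and Theorem \ref{length}, there is $l$ such that every finite continuous quotient of $H$ has a normal series of length at most $l$ with nilpotent or semisimple factors. By induction on $i$, the image of $B_i$ lies in the $i$-th term from the top of this series. Hence $B_l=1$ and $H$ is finite.
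\end{proof}

\begin{proposition}\label{general} The group $D$ is always virtually nilpotent.
\end{proposition}
\begin{proof} Let $F$ be the closed subgroup generated by the Engel elements of $H$. It is normal, and pronilpotent by Baer's theorem. The images of the elements of $X$ in $H/F$ have finite order, so $H/F$ is finite by Proposition \ref{torsion}. By Lemma \ref{adm}(c), the subgroup $M=[D\cap F,{}_kD]$ of $F$ is generated by finitely many elements of $X$ and has finite index in $\gamma_{k+1}(D)$. It is virtually nilpotent by Proposition \ref{pronil}. Hence so is $D^{(k)}\leq\gamma_{k+1}(D)$, and Lemma \ref{adm}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $k$ be the weight of $w$. Every $\delta_k$-value is a $w$-value \cite[Lemma 4.1]{bstt}, so the $\delta_k$-values form an admissible set. By Proposition \ref{general}, the abstract subgroup $W_0$ that they generate is locally virtually nilpotent. The abstract group $G/W_0$ is soluble. So Theorem \ref{FM} gives a normal series
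$$W_0\leq W_1\leq\dots\leq W_r=\langle G_w\rangle$$
with abelian factors, in which every $W_i$ is generated by $w$-values.

Suppose that $W_{i-1}$ is locally virtually nilpotent, and let $D$ be generated by finitely many $w$-values lying in $W_i$. By Lemma \ref{up}, $D'$ is a finitely generated subgroup of $W_{i-1}$, and so is virtually nilpotent. By the same lemma, $D$ is virtually nilpotent. The first assertion follows by induction on $i$.

If all $w$-values have finite order, then $W_0$ is locally finite by Proposition \ref{torsion}. In the same induction both $D'$ and $D/D'$ are now finite.
\end{proof}

Corollary \ref{gamma} follows from Theorems \ref{main} and \ref{NS}. For Corollary \ref{rbp}, apply Theorem \ref{main} to the profinite completion, which contains the given group and satisfies the same law.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (a)}] We use the classical fact that in a Grassmann algebra of characteristic zero the nilpotency index of a $2$-form is determined by its rank.

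Let $c\geq2$ and $\mathcal S=\mathbb Z_p[[T_1,\dots,T_c]]$. Let $B$ be the group of upper unitriangular matrices of size $c+1$ whose $(i,j)$ entry lies in $\mathbb Z_p[[T_i,\dots,T_{j-1}]]$ for $i<j$, and write $b_{ij}(\alpha)=1+\alpha E_{ij}$. Put $\tau_{ij}=(1+T_i)\cdots(1+T_{j-1})$ and let $t=\operatorname{diag}(1,\tau_{12},\dots,\tau_{1,c+1})$. Conjugation by $t$ multiplies the $(i,j)$ entry by $\tau_{ij}$. We have
\begin{equation}\label{rel}
[b_{ij}(\alpha),b_{jl}(\beta)]=b_{il}(\alpha\beta),\qquad[b_{ij}(\alpha),t]=b_{ij}((\tau_{ij}-1)\alpha).
\end{equation}
Hence the pro-$p$ group $A=B\rtimes\overline{\langle t\rangle}$ is topologically generated by $t$ and the $b_{i,i+1}(1)$. Let $B_l$ consist of the matrices in $B$ whose first $l-1$ superdiagonals vanish. We identify $Z=B_c$ with the additive group of $\mathcal S$.

We treat two cases together. In the first, $w$ is arbitrary, $\Gamma=B$, and the \emph{degree} of a subcommutator of $w$ is its weight. In the second, $w$ has a subcommutator $[u,v]$ as in the statement, $\Gamma=A$, and the degree of a subcommutator is the number of brackets $[x_i,x_j]$ of two variables in it. In both cases let $c$ be the degree of $w$; note that $c\geq2$.

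Call a series \emph{decomposable} if it is a product of series in one variable each. We claim that any value in $\Gamma$ of a subcommutator of weight $e$ and degree $l\geq1$ lies in $B_l$, and that its $(i,i+l)$ entries are sums of at most $2^{e-1}$ decomposable series. This is clear for $l=1$. For $b\in B_{l_1}$, $b'\in B_{l_2}$ and $l=l_1+l_2$, the commutator $[b,b']$ lies in $B_l$ and has $(i,i+l)$ entry
$$b_{i,i+l_1}b'_{i+l_1,i+l}-b'_{i,i+l_2}b_{i+l_2,i+l}.$$
Also, an element of $A$ acts on $B_l/B_{l+1}$ by multiplying the entries by decomposable series. The claim follows by induction on $e$.

View the coefficients of an element of $Z$ as an infinite matrix, with rows indexed by the monomials $\mu$ in $T_1$ and columns by the monomials $\nu$ in $T_2,\dots,T_c$. Decomposable series have rank at most $1$. So $\Gamma_w\subseteq Z$, and all elements of $\Gamma_w$ have rank at most $\rho=2^{e-1}$, where $e$ is the weight of $w$.

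Now take arbitrary $\alpha_i\in\mathbb Z_p[[T_i]]$. In the first case substitute $b_{i,i+1}(\alpha_i)$ for the $i$-th variable of $w$ from the left. In the second, substitute it for the first variable of the $i$-th bracket of two variables, and substitute $t$ for all other variables. By \eqref{rel} the value is $\pi\alpha_1\cdots\alpha_c\in Z$, where $\pi$ is a nonzero polynomial independent of the $\alpha_i$. So the closed subgroup $w(\Gamma)$ contains $\pi\mathcal S$. In particular it contains
$$z=\pi\sum_{i\geq0}(T_1T_2)^{i(1+\deg\pi)}.$$
The matrix of $z$ is block diagonal with infinitely many nonzero blocks, so it has infinite rank.

From now on we write $Z$ multiplicatively. Let $J$ be the closed right ideal of $\mathbb Z_p[[\Gamma]]$ generated by all $(x-1)^{\rho+1}$ with $x\in\Gamma_w$. It is two-sided, since $\Gamma_w$ is a normal set. Put $M=\mathbb Z_p[[\Gamma]]/J$ and $G=M\rtimes\Gamma$, where $\Gamma$ acts by right multiplication. Then $G$ is a pro-$p$ group, finitely generated in the second case. A $w$-value $y$ of $G$ lies in $Mx$ for some $x\in\Gamma_w$. For $g\in G$ we have $[g,y]\in MZ$ and $[g,y,y]\in M$. As $(x-1)^{\rho+1}$ annihilates $M$, the element $y$ is $(\rho+3)$-Engel.

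We claim that
\begin{equation}\label{nonnil}
a(z^a-1)^j\notin J\quad\text{for all positive integers }a,j.
\end{equation}
Let $\Lambda$ be the Grassmann algebra over $\mathbb Z_p$ on symbols $e_\mu,f_\nu$, for the monomials $\mu,\nu$ of degree less than some $d$. For $x\in Z$ with matrix $(x_{\mu\nu})$ put
$$\omega(x)=\sum x_{\mu\nu}e_\mu f_\nu,\qquad\chi(x)=\exp\omega(x)=\prod(1+x_{\mu\nu}e_\mu f_\nu).$$
Then $\chi$ extends to a continuous ring homomorphism $\mathbb Z_p[[Z]]\to\Lambda$. Over $\mathbb Q_p$ the element $\chi(x)-1$ is $\omega(x)$ times a unit commuting with it. The coefficients of $\omega(x)^j$ are $\pm j!$ times the minors of size $j$ of the truncated matrix. So $\chi$ kills $(x-1)^{\rho+1}$ for $x\in\Gamma_w$, but for large $d$ it does not kill $a(z^a-1)^j$. A continuous section of $\Gamma\to\Gamma/Z$ yields a continuous left $\mathbb Z_p[[Z]]$-linear projection $\sigma\colon\mathbb Z_p[[\Gamma]]\to\mathbb Z_p[[Z]]$. The composite $\chi\circ\sigma$ vanishes on $J$, and \eqref{nonnil} follows.

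Finally, the normal subgroup $w(G)$ contains $z$ and hence $m=(z-1)+J\in M$. If $\langle m,z\rangle$ were virtually nilpotent, then $am$ and $z^a$ would generate a nilpotent subgroup for some $a\geq1$. This would give $a(z-1)(z^a-1)^j\in J$ for some $j$, contradicting \eqref{nonnil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (b)}] Realize $K=SL(2,5)$ as a group of unit quaternions, and let $V_0$ be the additive group that it generates. This is a free abelian group of finite rank on which $K$ acts by right multiplication. Put $V=V_0\otimes\mathbb Z_2$ and $\Gamma=V\rtimes K$. The exponent of $K$ is $60$, so $1+x+\dots+x^{59}=0$ in the quaternions for $1\neq x\in K$. Hence every element of $\Gamma\setminus V$ has order dividing $60$. Let $M=\mathbb F_2[[\Gamma]]$ and $G=M\rtimes\Gamma$. Then $G$ is a finitely generated profinite group, and every element outside $MV$ has order dividing $120$. The normal subgroup $R=MVZ(K)$ has derived length at most $3$, and $G/R\cong A_5$.

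We choose a word that detects generating pairs, a device used by Ab\'ert \cite{ab}. Let $F$ be free of rank $2$. Its quotient by the intersection of the kernels of all epimorphisms $F\to A_5$ is a finite direct power of $A_5$, and so is perfect. Hence there is $w\in F^{(5)}$ lying in none of these kernels.

Let $g_1,g_2\in G$. If they generate $G$ modulo $R$, then $w(g_1,g_2)\notin R$, so this value has order dividing $120$. Otherwise, since proper subgroups of $A_5$ are metabelian, $\langle g_1,g_2\rangle$ has derived length at most $5$ and $w(g_1,g_2)=1$. Thus $G$ satisfies the law $w^{120}=1$.

The normal subgroup $\langle G_w\rangle$ contains a nontrivial element of $K$. Taking commutators, we see that it contains a nontrivial element $v\in V$, and then the element $m=v-1\in M$. Since $v$ has infinite order and $\mathbb F_2[[V]]\subseteq M$ is an integral domain, the conjugates of $m$ under $\langle v\rangle$ are linearly independent. So $\langle m,v\rangle\cong C_2\wr\mathbb Z$, which is not virtually nilpotent.
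\end{proof}

\end{document}
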